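\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{esint}
\usepackage{euscript}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\EuScript{F}}
\newcommand{\Hk}{\EuScript{H}}
\newcommand{\Prob}{\EuScript{P}}
\newcommand{\Lp}{\EuScript{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\bigl\langle #1,\, #2\bigr\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator*{\Lim}{Lim}

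\begin{document}

\title{Correlation measures and probability measures on $L^p$:\\ A proof by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Statistical solutions of conservation laws rest on a theorem of Fjordholm,
Lanthaler and Mishra, which identifies probability measures on $L^p$ with
hierarchies of Young measures called \emph{correlation measures}. We give a short
proof of this theorem. A correlation measure defines a sequence of random points,
each carrying a random value. By summing a geometric series, we show that the
value at a new point is a function of that point and of the sequence. This yields
both the existence and the uniqueness of the measure on $L^p$. The proof covers
every $1\leq p<\infty$ and every measurable domain, bounded or not.
\end{abstract}

\section{Introduction}
For a multi-dimensional system of conservation laws
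\[
\partial_t u+\nabla_x\cdot f(u)=0,
\]
the initial data need not determine a unique entropy solution, and the data
themselves may be uncertain. Fjordholm, Lanthaler and Mishra \cite{FLM} therefore
proposed to describe the state at each time by a probability measure $\mu$ on
$L^p(D,\R^N)$. The equations for these \emph{statistical solutions} are written in
terms of the joint laws $\nu^k_{x_1,\dots,x_k}$ of the values
$u(x_1),\dots,u(x_k)$. The main theorem of their paper \cite[Theorem 2.7]{FLM}
states that nothing is lost in this description, and characterizes the
hierarchies $\nu=(\nu^1,\nu^2,\dots)$ that occur. Later work, such as
\cite{FLMW,FW,LMP}, quotes this theorem from \cite{FLM}; see \cite{GWW} for a
survey. We know of no other proof of it in the literature.

The difficulty is to pass from $\nu$ to $\mu$, because $\nu^k_x$ is given only for
almost every $x$ and need not be continuous in $x$. In \cite{FLM}, the hierarchy
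is projected onto nested partitions of a bounded domain. The resulting measures
are shown to be Cauchy in the Wasserstein metric, their limit is identified, and
a second limit handles unbounded domains. Uniqueness is proved separately, by
truncation, polynomial approximation and cylinder sets. The passage from $\mu$ to
$\nu$ uses the description of the dual of $L^1(D^k,C_0)$.

The \emph{aim} of this paper is to replace these steps by one observation. Draw
independent random points $X_i\in D$, and attach to them values $V_i$ with the
joint laws prescribed by $\nu$. To predict $V_0$, use the value attached to the
\emph{first} of the points $X_1,X_2,\dots$ that falls within distance $r$ of
$X_0$. The mean error of this prediction is at most a constant times the quantity
that, in the definition of a correlation measure, is assumed to vanish as $r\to0$.
Hence $V_0=u(X_0)$ for a random function $u$ built from $(X_i,V_i)_{i\geq1}$
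alone. The law of $u$ is the required measure, and no other measure is possible.
Apart from basic integration theory, we use only Lebesgue's differentiation
theorem and Kolmogorov's extension theorem for sequences.

Several ingredients have a history. The closest work is that of Le Jan and Raimond
\cite{LJR} and Tsirelson \cite{Tsi}, who obtain random maps from consistent
families of kernels under a condition on the diagonal. In particular, Tsirelson
forms an exchangeable sequence of pairs (point, value), as we do, and applies de
Finetti's theorem to it. In those works the kernels are defined everywhere and
depend continuously on the points. We need neither continuity nor de Finetti's
theorem. Recovering a function from its values at independent random points is the
method of Vershik \cite{Ver}, and prediction from a nearby sample is the idea of
the nearest neighbour rule \cite{CH}. Building a jointly measurable process as an
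almost sure limit of local approximations is classical \cite{Doob,OS}. For the
relation between finite-dimensional distributions and laws on spaces of measurable
functions, see \cite{BM,CK}. Finally, the use of the two-point marginal to control
an approximation error comes from \cite{FLM} itself. Our contribution is the
first-point estimate \eqref{eq:key} and the resulting proof, which uses no result
of these works.

Section \ref{sec:main} contains the statement and the proof, and Section
\ref{sec:disc} comments on the hypotheses. Two standard lemmas are proved in the
appendix.

\section{Probability measures on function spaces}\label{sec:main}
Throughout, $1\leq p<\infty$, $U:=\R^N$, and $D\subset\R^d$ is a Borel set of
positive Lebesgue measure. The space
\[
\F:=L^p(D,U)
\]
carries its Borel $\sigma$-algebra. After stating the theorem, we pass from $\mu$
to $\nu$ in Section \ref{sec:nu}. The key lemma is proved in Section
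\ref{sec:sample}. Sections \ref{sec:unique} and \ref{sec:exist} deduce from it the
uniqueness and the existence of $\mu$.

\subsection{Preliminaries}
\begin{notation}
We write $\Prob(S)$ for the Borel probability measures on $S$,
$\ip{\rho}{f}$ for $\int f\,d\rho$, $|A|$ for the Lebesgue measure of $A$, and
$\fint_A$ for the Lebesgue average over $A$. For a sequence in $U$, the symbol
$\Lim_n a_n$ means the limit if it exists, and $0$ otherwise. This operation
preserves measurability. We set
\[
B_r(x):=\{y\in D : |x-y|<r\}.
\]
The points $x\in D$ with $|B_r(x)|=0$ for some $r>0$ form a null set, since $D$
has a countable base. We remove them (there are none if $D$ is open), so that
$|B_r(x)|>0$ for all $x\in D$ and $r>0$.
\end{notation}

We use Kolmogorov's extension theorem in the following form, a special case of
\cite[Theorem 14.36]{Kle}.

\begin{theorem}\label{thm:kolm}
Let $S$ be a Borel subset of a Euclidean space. For $k\in\N$, let
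$P^k\in\Prob(S^k)$ be invariant under permutations of the factors, and equal to
the marginal of $P^{k+1}$ on the first $k$ factors. Then there is exactly one
probability measure on $S^{\Z}$ under which any $k$ distinct coordinates have
joint law $P^k$, for every $k$.
\end{theorem}

The next two lemmas concern individual functions. Their proofs are in the
appendix.

\begin{lemma}\label{lem:meas}~
\begin{enumerate}[label=\it(\roman*)]
\item There is a Borel map $e:\F\times D\to U$ such that $e(u,\cdot)$ represents
$u$ for every $u\in\F$.
\item Let $T$ be a measurable space and let $R:T\times D\to U$ be jointly
measurable. Set $\Phi(z):=R(z,\cdot)$ if this function is $p$-integrable, and
$\Phi(z):=0$ otherwise. Then $\Phi:T\to\F$ is measurable.
\end{enumerate}
\end{lemma}

From now on $u(x)$ means $e(u,x)$, and for $x\in D^k$ we write
$u(x):=(u(x_1),\dots,u(x_k))$. Integrals in $x$ do not depend on this choice of
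representative.

\begin{lemma}\label{lem:avg}
For $u\in\F$ and $r>0$, let
\[
[u]_r:=\Bigl(\int_D\fint_{B_r(x)}|u(x)-u(y)|^p\,dy\,dx\Bigr)^{1/p}.
\]
Then $[u]_r\leq C_d\|u\|_\F$, where $C_d$ depends only on $d$, and $[u]_r\to0$ as
$r\to0$.
\end{lemma}

\subsection{Correlation measures}
\begin{definition}[{\cite[Definition 2.5]{FLM}}]\label{def:corr}
A sequence $\nu=(\nu^1,\nu^2,\dots)$ of maps $\nu^k:D^k\to\Prob(U^k)$ is a
\define{correlation measure} if the following hold for all $k$.
\begin{enumerate}[label=\it(\roman*)]
\item \emph{Measurability:} $x\mapsto\ip{\nu^k_x}{f}$ is Borel for every
$f\in C_0(U^k)$.
\item \emph{$L^p$-boundedness:} $\int_D\ip{\nu^1_x}{|\xi|^p}\,dx<\infty$.
\item \emph{Symmetry:} for each permutation $\sigma$ of the $k$ coordinates and
a.e.\ $x\in D^k$, the measure $\nu^k_{\sigma(x)}$ is the image of $\nu^k_x$ under
$\xi\mapsto\sigma(\xi)$.
\item \emph{Consistency:} for a.e.\ $(x,y)\in D^k\times D$, the marginal of
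$\nu^{k+1}_{x,y}$ on the first $k$ factors is $\nu^k_x$.
\item \emph{Diagonal continuity:} as $r\to0$,
\[
\omega(r):=\int_D\fint_{B_r(x)}\ip{\nu^2_{x,y}}{|\xi_1-\xi_2|^p}\,dy\,dx\to0 .
\]
\end{enumerate}
The set of correlation measures is denoted by $\Lp^p$. Two of them are identified
if they agree almost everywhere for every $k$.
\end{definition}

\begin{remark}
In \cite{FLM}, conditions \textit{(iii)} and \textit{(iv)} are written with test
functions. Since $C_0(U^k)$ is separable, the exceptional null sets can be chosen
independently of the test function, which gives the form above. (It suffices to
impose \textit{(iii)} for transpositions. In \textit{(iv)}, the test function that
ignores the last variable is understood to lie in $C_b$, as in \cite{FLMW}.) By
\textit{(i)} and the monotone class theorem,
$x\mapsto\ip{\nu^k_x}{g(x,\cdot)}$ is Borel for every Borel $g\geq0$.
\end{remark}

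\subsection{The main theorem}
Let $\Hk^k:=L^1(D^k,C_0(U^k))$. We call $\mu\in\Prob(\F)$ and $\nu$ \define{dual}
if
\begin{equation}\label{eq:dual}
\int_{D^k}\ip{\nu^k_x}{g(x,\cdot)}\,dx=\int_\F\int_{D^k}g(x,u(x))\,dx\,d\mu(u)
\end{equation}
for all $k\in\N$ and $g\in\Hk^k$. A function $g$ on $D^k\times U^k$ is called
measurable if it agrees with a Borel function for $x$ outside a null set. Every
$g\in\Hk^k$ is measurable in this sense, and is dominated by the integrable
function $x\mapsto\|g(x,\cdot)\|_{C_0}$. By taking positive and negative parts, we
see that \emph{duality holds as soon as \eqref{eq:dual} holds for all Borel
$g\geq0$.}

\begin{maintheorem}[{\cite[Theorem 2.7]{FLM}}]\label{thm:main}
Every $\nu\in\Lp^p$ is dual to exactly one $\mu\in\Prob(\F)$, and this measure
satisfies
\begin{equation}\label{eq:moment}
\int_\F\|u\|_\F^p\,d\mu(u)<\infty.
\end{equation}
Conversely, every $\mu\in\Prob(\F)$ satisfying \eqref{eq:moment} is dual to
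exactly one $\nu\in\Lp^p$. For such a pair, \eqref{eq:dual} also holds for every
measurable $g\geq0$, and for every measurable $g:D\times U\to\R$ with
$|g(x,\xi)|\leq C|\xi|^p$ for a.e.\ $x$.
\end{maintheorem}

\subsection{Existence and uniqueness of $\nu$}\label{sec:nu}
For $\mu\in\Prob(\F)$ and $x\in D^k$, let $\nu^{\mu,k}_x$ be the law of
$u(x)\in U^k$ under $\mu$, and write $\nu^\mu:=(\nu^{\mu,1},\nu^{\mu,2},\dots)$.

\begin{theorem}\label{thm:nu}
The pair $(\mu,\nu^\mu)$ satisfies \eqref{eq:dual} for all Borel $g\geq0$. Any
measurable hierarchy $\nu$ that is dual to $\mu$ equals $\nu^\mu$ almost
everywhere. If $\mu$ satisfies \eqref{eq:moment}, then $\nu^\mu\in\Lp^p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:meas}\textit{(i)}, the map $(u,x)\mapsto u(x)$ is Borel. The
measurability of $\nu^\mu$ and the identity \eqref{eq:dual} are therefore
instances of the Fubini--Tonelli theorem.

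If $\nu$ is also dual to $\mu$, take $g(x,\xi)=\ind_A(x)f(\xi)$, where $A$ ranges
over the Borel sets of finite measure and $f$ over a countable dense subset of
$C_0(U^k)$. This gives $\nu^k_x=\nu^{\mu,k}_x$ for a.e.\ $x$.

Symmetry and consistency of $\nu^\mu$ hold at every point by definition. If
\eqref{eq:moment} holds, then \eqref{eq:dual} with $g=|\xi|^p$ gives
$L^p$-boundedness. Finally, $\omega(r)=\int_\F[u]_r^p\,d\mu(u)$ by Tonelli's
theorem, and this tends to $0$ by Lemma \ref{lem:avg} and dominated convergence.
\end{proof}

This proves the converse part of Theorem \ref{thm:main}. It also proves the last
assertion: if $|g|\leq C|\xi|^p$, apply \eqref{eq:dual} to the positive and
negative parts of $g$, whose integrals are finite by \eqref{eq:moment}.

\subsection{Samples of a correlation measure}\label{sec:sample}
Fix $\nu\in\Lp^p$. Let $\lambda\in\Prob(D)$ have density $w(x):=c\,e^{-|x|}$, where
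$c$ is the normalizing constant. Then $\lambda$ has the same null sets as Lebesgue
measure on $D$. Since $w$ varies by a factor of at most $e^{2r}$ on $B_r(x)$,
\begin{equation}\label{eq:weight}
\frac{w(y)}{\lambda(B_r(x))}\leq\frac{e^{2r}}{|B_r(x)|}
\qquad\text{for }y\in B_r(x).
\end{equation}
Define $P^k\in\Prob\bigl((D\times U)^k\bigr)$ by
$dP^k(x,\xi):=d\nu^k_x(\xi)\,d\lambda^{\otimes k}(x)$.

\begin{definition}
A \define{sample} of $\nu$ is a family of random variables
$Z_i=(X_i,V_i)\in D\times U$, $i\in\Z$, any $k$ of which (with distinct indices)
have joint law $P^k$. We write
\[
Z_+:=(Z_1,Z_2,\dots)\in T:=(D\times U)^{\N}.
\]
\end{definition}

By symmetry, consistency and Theorem \ref{thm:kolm}, samples exist and all have
the same law. Consistency also shows that, for distinct indices,
$(Z_{j_1},\dots,Z_{j_k},X_{i_1},\dots,X_{i_m})$ has law
$P^k\otimes\lambda^{\otimes m}$. Hence, for every $J\subset\Z$,
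\begin{equation}\label{eq:indep}
\text{the $X_i$, $i\notin J$, are i.i.d.\ with law $\lambda$, and independent of
$(Z_j)_{j\in J}$.}
\end{equation}

\begin{lemma}\label{lem:key}
There is a Borel map $R:T\times D\to U$, depending only on $\nu$, such that every
sample of $\nu$ satisfies
\[
V_j=R(Z_+,X_j)\qquad\text{almost surely, for all }j\leq0.
\]
\end{lemma}
\begin{proof}
For $0<r\leq1$, $z=(x_i,\xi_i)_{i\geq1}\in T$ and $x\in D$, set $R_r(z,x):=\xi_i$,
where $i$ is the least index with $x_i\in B_r(x)$. Set $R_r(z,x):=0$ if there is
no such index. The map $R_r$ is Borel.

Let $\tau$ be the least $i\geq1$ with $X_i\in B_r(X_0)$. It is almost surely
finite, because $q(x):=\lambda(B_r(x))>0$. The event $\{\tau=i\}$ says that $X_i$
lies in $B_r(X_0)$ and that $X_1,\dots,X_{i-1}$ do not. The pair $(Z_0,Z_i)$ has
law $P^2$, and by \eqref{eq:indep} the points $X_1,\dots,X_{i-1}$ are i.i.d.\ and
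independent of this pair. With $h(x,y):=\ip{\nu^2_{x,y}}{|\xi_1-\xi_2|^p}$, we
obtain
\begin{equation}\label{eq:key}
\begin{split}
\E\,|R_r(Z_+,X_0)-V_0|^p
&=\sum_{i=1}^\infty\E\bigl[\ind_{\{\tau=i\}}|V_i-V_0|^p\bigr]\\
&=\sum_{i=1}^\infty\int_D(1-q(x))^{i-1}\int_{B_r(x)}h(x,y)\,d\lambda(y)\,d\lambda(x)\\
&=\int_D\frac1{q(x)}\int_{B_r(x)}h(x,y)\,d\lambda(y)\,d\lambda(x)
\ \leq\ c\,e^{2}\,\omega(r),
\end{split}
\end{equation}
where the last step uses \eqref{eq:weight} and $w\leq c$.

By diagonal continuity we can choose radii $r_n\leq1$ with
$\sum_n\omega(r_n)<\infty$. Then $\sum_n|R_{r_n}(Z_+,X_0)-V_0|^p$ has finite
expectation, so $R_{r_n}(Z_+,X_0)\to V_0$ almost surely. Thus
$R:=\Lim_n R_{r_n}$ has the required property for $j=0$. For $j<0$, note that
$(Z_j,Z_+)$ has the same law as $(Z_0,Z_+)$.
\end{proof}

Let $\Phi:T\to\F$ be the measurable map associated with $R$ by Lemma
\ref{lem:meas}\textit{(ii)}, and define
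\[
\mu_\nu:=\text{the law of }\Phi(Z_+).
\]
This element of $\Prob(\F)$ does not depend on the choice of sample.

\subsection{Uniqueness of $\mu$}\label{sec:unique}
\begin{theorem}
If $\mu\in\Prob(\F)$ is dual to $\nu$, then $\mu=\mu_\nu$.
\end{theorem}
\begin{proof}
Let $u$ have law $\mu$, and let $X_i$, $i\in\Z$, be i.i.d.\ with law $\lambda$ and
independent of $u$. By Theorem \ref{thm:nu} we have $\nu=\nu^\mu$ almost
everywhere, so $Z_i:=(X_i,u(X_i))$ is a sample of $\nu$. Lemma \ref{lem:key} gives
$u(X_0)=R(Z_+,X_0)$ almost surely. Since $X_0$ is independent of $(u,Z_+)$,
Fubini's theorem shows that, almost surely, $u(x)=R(Z_+,x)$ for a.e.\ $x\in D$.
Thus $u=\Phi(Z_+)$ almost surely, and $\mu=\mu_\nu$.
\end{proof}

\subsection{Existence of $\mu$}\label{sec:exist}
\begin{theorem}\label{thm:exist}
The measure $\mu_\nu$ satisfies \eqref{eq:moment} and is dual to $\nu$.
\end{theorem}
\begin{proof}
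Let $g\geq0$ be Borel on $D^k\times U^k$, and set
$G(x,\xi):=g(x,\xi)/\bigl(w(x_1)\cdots w(x_k)\bigr)$. Take a sample of $\nu$ and
write $X:=(X_{-1},\dots,X_{-k})$. We use in turn the definition of $P^k$, Lemma
\ref{lem:key}, and the independence of $X$ and $Z_+$ from \eqref{eq:indep}:
\begin{equation}\label{eq:exist}
\begin{split}
\int_{D^k}\ip{\nu^k_x}{g(x,\cdot)}\,dx
&=\E\,G\bigl(X,V_{-1},\dots,V_{-k}\bigr)\\
&=\E\,G\bigl(X,R(Z_+,X_{-1}),\dots,R(Z_+,X_{-k})\bigr)\\
&=\E\int_{D^k}g\bigl(x,R(Z_+,x_1),\dots,R(Z_+,x_k)\bigr)\,dx.
\end{split}
\end{equation}
For $k=1$ and $g=|\xi|^p$, this reads
\[
\E\int_D|R(Z_+,x)|^p\,dx=\int_D\ip{\nu^1_x}{|\xi|^p}\,dx<\infty.
\]
Hence $R(Z_+,\cdot)$ almost surely represents $\Phi(Z_+)$, and $\mu_\nu$ satisfies
\eqref{eq:moment}. The last line of \eqref{eq:exist} is therefore the right-hand
side of \eqref{eq:dual} for $\mu=\mu_\nu$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

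\section{Discussion}\label{sec:disc}
It is pointed out in \cite{FLM} that Kolmogorov's theorem, applied with index set
$D$, gives a measure on $U^D$ for which integrability of the paths is not a
measurable event. We have applied it to countably many random points instead.
Null sets of $D^k$ are then almost surely avoided, and the function is assembled
afterwards by the Borel map $R$.

The shape of $D$ plays no role in the proof. By contrast, the construction in
\cite[Section 2.7]{FLM} uses partitions whose cells have diameter at most $h$ and
measure at least a fixed multiple of $h^d$, with $h\to0$. These do not exist for
the cusp $\{0<x_1<1,\ |x_2|<x_1^2\}\subset\R^2$, where a cell close to the tip has
area $O(h^3)$.

The proof also shows that diagonal continuity can be weakened. Lemma
\ref{lem:key} needs only one sequence of radii, and the computation
\eqref{eq:key} works equally well with $\min(1,|\cdot|)$ in place of
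$|\cdot|^p$. Suppose, then, that $\nu$ satisfies \textit{(i)--(iv)} of Definition
\ref{def:corr} and
\[
\liminf_{r\to0}\int_D\fint_{B_r(x)}
\ip{\nu^2_{x,y}}{\min(1,|\xi_1-\xi_2|)}\,dy\,d\lambda(x)=0 .
\]
Lemma \ref{lem:key} and Theorem \ref{thm:exist} still hold, and Theorem
\ref{thm:nu} then shows that $\nu$ satisfies \textit{(v)} as well.

\appendix
\section{Appendix}
Both lemmas are standard. The covering bound in the second proof is a special
case of a result of Aldaz \cite{Ald}.

\begin{proof}[Proof of Lemma \ref{lem:meas}]
\textit{(i)} Extend $u\in\F$ by zero to $\R^d$, and let $a_n(u,x)$ be its average
over the Euclidean ball with centre $x$ and radius $1/n$. Each $a_n$ is continuous
on $\F\times D$, so $e:=\Lim_n a_n$ is Borel. By Lebesgue's differentiation
theorem, $e(u,\cdot)=u$ almost everywhere.

\textit{(ii)} For each $v\in\F$, the map $z\mapsto\int_D|R(z,x)-v(x)|^p\,dx$ is
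measurable by Tonelli's theorem. Hence $\{z:R(z,\cdot)\in\F\}$ is measurable, and
so is the preimage under $\Phi$ of every ball. Balls generate the Borel
$\sigma$-algebra, because $\F$ is separable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
For $y\in D$, divide the cube of side $2r$ centred at $y$ into $K:=(2d+1)^d$ equal
cubes $Q$. Each has diameter less than $r$, so $Q\cap D\subset B_r(x)$ whenever
$x\in Q\cap D$. Therefore $\int_{Q\cap D}|B_r(x)|^{-1}dx\leq1$ for each $Q$, and
\[
\int_D\fint_{B_r(x)}|u(y)|^p\,dy\,dx
=\int_D|u(y)|^p\int_{B_r(y)}\frac{dx}{|B_r(x)|}\,dy\leq K\|u\|_\F^p .
\]
By Minkowski's inequality, $[\,\cdot\,]_r$ is a seminorm and
$[u]_r\leq(1+K)\|u\|_\F$. If $v$ is the restriction to $D$ of a function in
$C^1_c(\R^d,U)$, then $[v]_r=O(r)$ as $r\to0$, and so
$\limsup_{r\to0}[u]_r\leq(1+K)\|u-v\|_\F$. Such functions $v$ are dense in $\F$.
\end{proof}

\end{document}
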